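\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\title{\bf Fluctuation Diffusion in Quark Matter\\ at Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vP}{\mathbf{P}}
\newcommand{\vQ}{\mathbf{Q}}
\newcommand{\vv}{\hat{\mathbf{v}}}

\begin{document}
\maketitle

\begin{abstract}
We calculate the diffusion coefficient of diquark fluctuations above the color superconducting transition in weakly coupled QCD, to next-to-leading order and for any elastic relaxation time. The first correction is linear in the gauge coupling $g$. It arises because Landau damped gluons slow the quarks down and static magnetic gluons break the pairs. For massless quarks without external scatterers, $\hat D=\frac{7\zeta(3)}{6\pi^3T}(1-0.752\,g)$.
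\end{abstract}

Cold and dense quark matter is a color superconductor. On the normal side of the transition line in the $(T,\mu)$ plane, quark pairs exist as fluctuations. They form an overdamped collective mode, which is described by the fluctuation quark propagator (FQP) and is characterized by a relaxation time and a diffusion coefficient $\hat D$. These two quantities control the precursor effects in transport.

Kerbikov \cite{1} carried the fluctuation theory of metals \cite{2} over to quarks and expressed $\hat D$ through the Fermi velocity $v_F$ and a phenomenological collision time $\tau$. This approach was later applied to the conductivity and to sound absorption \cite{3}. The same mode has been studied in detail in the NJL model \cite{4,5}. All these calculations use a contact interaction. In QCD proper, the static Ginzburg--Landau functional is known at leading order, where it has the BCS form \cite{6}. Beyond that order, the closest work is Ref.~\cite{7}. It shows, for three massless flavors, that gluon fluctuations cause a first order transition at
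\be T^*=T_c\left(1+\frac{\pi^2g}{12\sqrt2}\right),\label{Tstar}\ee
where $T_c$ is the temperature of the pairing instability. That calculation concerns a static, uniform condensate. To our knowledge, neither the gradient term nor the time derivative term has been obtained beyond leading order. Here we find both to relative order $g$.

We consider spin zero pairs, antisymmetric in color and flavor, with $v_F$ of order one. Let
\be \lambda=\frac{g^2v_F}{18\pi^2},\qquad \eta=\frac\pi2\sqrt\lambda=\frac{g\sqrt{v_F}}{6\sqrt2},\qquad \varepsilon=\ln\frac{T}{T_c},\qquad \delta=g^2\ln\frac1g ,\label{def}\ee
with $g=g(\mu)\ll1$ and $g^2\ll\varepsilon\lesssim1$. To include the setting of Ref.~\cite{1}, we allow isotropic, colorless elastic scatterers with mean free path $v_F\tau$. The product $T\tau$ is arbitrary but fixed as $g\to0$, and pure QCD is the case $\tau=\infty$.

We take two results from the literature. The first is the instability temperature \cite{8,9},
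\be \ln\frac{\mu}{T_c}=\frac{\pi}{2\sqrt\lambda}+O\Big(\ln\frac1g\Big),\qquad\mbox{so that}\qquad \lambda\ln\frac\mu T=\eta+O(\delta).\label{Son}\ee
It is usually quoted for $v_F=1$; the factor $v_F$ in $\lambda$ comes from (\ref{avg}) below. The second concerns Landau damped gluons \cite{10,11}. Their large logarithms in the pair channel are summed by ladders built from quark lines with the one-loop self-energy. The logarithm in that self-energy multiplies the frequency only, while crossed ladders and corrections to the static magnetic vertex have none.

By (\ref{Son}), the Ginzburg--Levanyuk number $Gi\sim(T_c/\mu)^4$ is exponentially small, so the self-interaction of the pair field is negligible. On the other hand, a gluon loop that contains $\ln(\mu/T)$ is of order $g$. We must collect all such terms. We first solve the ladder equation, with explicit bounds on the remainders. We then add the undamped gluons, and estimate the omitted graphs by the usual weak coupling power counting.

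At Matsubara frequency $2\pi Tk$ the magnetic gluon propagator is $(q^2+q_T^3|k|/q)^{-1}$. Here $q_T^3=\pi^2m_D^2v_FT/2$ and $m_D\sim g\mu$ is the Debye mass, so $T\ll q_T\ll m_D$. The mode $k=0$ is undamped, and we split it as
\be \frac1{q^2}=\frac{1}{q^2+q_T^3/q}+D_s(q),\qquad D_s(q)=\frac{1}{q^2(1+q^3/q_T^3)}.\label{split}\ee
The first term has the same kinematics as the modes $k\neq0$, and we call all of these hard. We call $D_s$ the soft gluon.

The average of a hard exchange over the Fermi surface, with the antitriplet color factor $2/3$, is
\be \frac23\,g^2v_F^2\,\frac{k_F^2}{2\pi^2v_F}\int_0^{2k_F}\frac{q\,dq}{2k_F^2}\,\frac1{q^2+q_T^3\bar k/q}=\lambda\ln\Big(1+\frac{8k_F^3}{q_T^3\bar k}\Big),\label{avg}\ee
where $\bar k=\max(|k|,1)$. The self-energy has the color factor $4/3$ and hence the coefficient $2\lambda$. Electric gluons and wide angle spin factors change the scale under the logarithm only by constants and powers of $g$ \cite{9,11}. For the $s$ wave, the $p$ wave and the self-energy we therefore write
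\be d_j(k)=\ln\big(1+e^{\Lambda_j}/\bar k\big),\qquad \Lambda_j=\ln\frac\mu T+O\Big(\ln\frac1g\Big),\qquad j=0,1,\Sigma .\label{d}\ee
The way $d_j$ is cut off at frequencies above $m_D$ affects only $T_c$. The estimates below use only that $d_j$ decreases to zero and that its first three derivatives with respect to $\ln k$ are bounded. In a high partial wave $\ell$, the Legendre polynomial cuts (\ref{avg}) off at $q\sim k_F/\ell$, so $\Lambda_0-\Lambda_\ell\gtrsim\ln\ell$.

Take two quarks with total momentum $\vp$ and frequencies $2\pi T(x_n+s)$ and $-2\pi Tx_n$, where $x_n=n+\frac12$ and $n,s\ge0$. Put $\vP=v_F\vp/2\pi T$ and $y=1/4\pi T\tau$. Integrating their two Green's functions across the Fermi surface at the point $\vv$ gives
\be G_n=\frac1{b_n+i\vv\vP},\qquad b_n=a_n+a_{n+s}+2y,\qquad a_n=x_n+\eta+\lambda\sum_{|k|\le n}d_\Sigma(k).\label{G}\ee
The last term of $a_n$ is the hard self-energy. The constant $\eta$ is added here by hand and will be subtracted from the soft gluon correction, where it cancels the large logarithm. If the two frequencies have the same sign, the integral vanishes. The remaining configurations follow from the Pauli principle, which gives the second term of the rung in wave $\ell$,
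\be K^{(\ell)}_{nm}=\lambda\big[d_\ell(n-m)+(-1)^\ell d_\ell(n+m+1+s)\big],\qquad n,m\geq0 .\label{K}\ee
The scatterers supply the rung $2y\Pi_0$, where $\Pi_0$ is the average over $\vv$. The ladders that begin and end with a hard rung sum to
\be \Gamma=K+KM^{-1}K,\qquad M=G^{-1}-2y\Pi_0-K .\label{M}\ee
The FQP is the $s$ wave element of this amplitude at the lowest quark frequencies,
\be L(\vp,\omega)=-\frac t\nu,\qquad t=\frac12\Gamma^{(0)}_{00},\label{L}\ee
where $\nu$ is the density of states. For a contact interaction this is the definition used in Refs.~\cite{1,2}.

To continue in $s$, we write $\sum_{k=1}^{n+s}d_\Sigma(k)=\sum_{k\ge1}[d_\Sigma(k)-d_\Sigma(k+n+s)]$. All coefficients of $M$ are then analytic for ${\rm Re}\,s>-1$ and grow at most as a power. The retarded function is obtained by setting $s=-i\omega/2\pi T$. In the long-wave approximation,
\be t^{-1}\simeq A(T)+A_1s+BP^2 .\label{long}\ee

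We begin at $s=P=0$, where $y$ drops out of the $s$ wave. Let $e_n=\delta_{n0}$ and
\[ u=M^{-1}Ke,\qquad w=e+u,\qquad \phi=\tfrac12Kw .\]
Then $u_n=\phi_n/a_n$ and $\phi_0=t$. Above $T_c$ the ladder series converges and has positive terms, so $\phi_n>0$. Differentiating (\ref{M}) with respect to any parameter at $P=0$ gives
\be 2\,\partial t=\sum_{n,m}w_n(\partial K_{nm})w_m-\sum_nu_n^2\,\partial(a_n+a_{n+s}).\label{var}\ee

The large logarithm cancels in the difference $\phi_n-t=\frac12\sum_m(K_{nm}-K_{0m})w_m$. Indeed,
\[ |K_{nm}-K_{0m}|\le\lambda\left|\ln\frac{\bar m}{\overline{n-m}}\right|+\lambda\ln\frac{n+m+1}{m+1},\qquad 0<w_m\le\frac{1+\max\phi}{x_m}.\]
The difference $K_{nm}-K_{0m}$ can be positive only for $m>n/2$, and there it is bounded by the first logarithm. The sum of that logarithm over $m>n/2$ with weight $1/x_m$ is bounded uniformly in $n$. Hence $\max\phi\le t+C\lambda(1+t)$, where $C$ denotes a numerical constant. Summing the full bound, and the analogous one for $K_{n+1,m}-K_{nm}$, we get
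\be |\phi_n-t|\le C\lambda(1+t)\ln^2(n+2),\qquad |\phi_{n+1}-\phi_n|\le C\lambda(1+t)\frac{\ln(n+2)}{x_n}.\label{flat}\ee
We also have $a_n=Z(x_n+\eta)+O(\lambda x_n\ln(n+2))$, where
\be Z=1+2\lambda d_\Sigma(1)=1+2\eta+O(\delta).\label{Z}\ee
Thus, for $t\gtrsim1$, in any sum that converges at least as fast as $\sum x_n^{-2}$ we may put
\be u_n=\frac{t}{Z(x_n+\eta)}\label{u}\ee
with a relative error $O(\lambda)$.

We first find $A(T)$. Here (\ref{u}) is not enough, because the two sums in (\ref{var}) extend up to frequencies of order $\mu$. We show that their difference reduces to a boundary term. Let a dot denote $\partial/\partial\ln T$. Since $d_j$ is a function of the physical frequency $2\pi Tk$,
\be \dot d_j(k)=\frac k2\,[d_j(k+1)-d_j(k-1)]+O\big(\bar k^{-2}\big).\label{ddot}\ee
The remainder is a summable kernel, so it contributes $O(\lambda\sum w_n^2)$ to (\ref{var}). We write $R$ for any term of this size, $R=O(\lambda(1+t)^2)$. In the main term, $k=x_n\mp x_m$, and the symmetry between $n$ and $m$ allows us to replace the factor $k$ by $2x_n$. The sum over $m$ then reproduces $\phi$:
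\[ \sum_{n,m}w_n\dot K_{nm}w_m=2\sum_nx_nw_n(\phi_{n+1}-\phi_{n-1})+R,\qquad \phi_{-1}=\phi_0 .\]
Put $z_n=a_n/x_n$, so that $x_nw_n=\phi_n/z_n+e_n/2$. The term with $e_n$ is of size $R$ by (\ref{flat}). Summation by parts turns (\ref{var}) into
\be \dot t=-\frac{t^2}{z_0}+\sum_n(z_{n+1}-z_n)\frac{\phi_n\phi_{n+1}}{z_nz_{n+1}}-\sum_n\frac{\dot z_n}{x_n}\frac{\phi_n^2}{z_n^2}+R .\label{parts}\ee
The quantity $h_n=d_\Sigma(n+1)-(2x_n)^{-1}\sum_{|k|\le n}d_\Sigma(k)$ is bounded. From (\ref{G}) and (\ref{ddot}),
\[ z_{n+1}-z_n=\frac{2\lambda h_n}{x_{n+1}}-\frac{\eta}{x_nx_{n+1}},\qquad \dot z_n=2\lambda h_n+O(\lambda/x_n).\]
Together with (\ref{flat}) and $\eta^2=O(\lambda)$, this shows that $\phi_{n+1}/z_{n+1}$ may be replaced by $\phi_n/z_n$ in (\ref{parts}), and that the terms with $h_n$ cancel, both up to $R$. Since $z_0=Z+2\eta$ and $\sum_n(x_nx_{n+1})^{-1}=2$, we are left with
\be \dot t=-t^2\Big(\frac1{Z+2\eta}+2\eta\Big)+R=-\frac{t^2}{Z}+R .\label{ric}\ee
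Integration from $T_c$, where $1/t=0$, gives
\be A=\frac{\varepsilon}{Z}\,[1+O(\lambda)].\label{A}\ee
In particular, $t\gtrsim1$ in our range of temperatures.

Next we take the derivative in $s$. Since $|\partial_sK_{nm}|\le\lambda/(n+m+1)$, the first sum in (\ref{var}) is of size $R$ by Hilbert's inequality. In the second sum, $\partial_sa_{n+s}=Z+O(\lambda\ln(n+2))$. Using (\ref{u}), we find
\be A_1=\frac{1}{2Z}\sum_n\frac1{(x_n+\eta)^2}+O(\lambda)=\frac{\psi'(\frac12+\eta)}{2Z}+O(\lambda),\label{A1}\ee
where $\psi$ is the digamma function.

To find $B$, we expand $M^{-1}$ to second order in $i\vv\vP$. The intermediate state is the $p$ wave, and the angular average gives $P^2/3$, so
\[ B=\frac1{6t^2}\;u\,\big(2a+2y-K^{(1)}\big)^{-1}u .\]
The large logarithm cancels in $K^{(1)}$ because of the sign in (\ref{K}). We have $|K^{(1)}_{nm}|\le\lambda\ln[(n+m+1)/\overline{n-m}]$, and therefore $\sum_m|K^{(1)}_{nm}|/x_m\le C\lambda$. The inequality $2|f_nf_m|\le f_n^2x_n/x_m+f_m^2x_m/x_n$ then gives $|fK^{(1)}f|\le C\lambda\sum x_nf_n^2$ for every real $f$. Thus $K^{(1)}$ is a relative $O(\lambda)$ correction to $2a+2y$, and
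\be B=\frac{1+O(\lambda)}{12Z^3}\sum_n\frac{1}{(x_n+\eta)^2(x_n+\eta+y/Z)} .\label{B}\ee

We now turn to the soft gluons. As in the theory of fermion damping \cite{12}, we treat them as a random static background. For $q\lesssim T$ this requires $|\omega|\gg T^3/m_D^2$, a scale exponentially smaller than the frequencies $\omega\sim\varepsilon T$ of the pair mode. Hard exchanges are local on distances larger than $1/q_T$. By gauge covariance, the background therefore enters $M$ through $\vp\to\vp-g\mathbf A$, up to powers of $q/q_T$, which give no logarithm. The field $\mathbf A$ acts in the antitriplet representation, whose Casimir is $4/3$. Averaging to second order in $\mathbf A$, and subtracting the constant added in (\ref{G}), we obtain
\begin{align}
\Delta M&=\frac{4g^2v_F^2T}{3(2\pi T)^2}\int\frac{d^3q}{(2\pi)^3}D_s(q)\;\vv_\perp M^{-1}(\vP+\vQ)\,\vv_\perp-2\eta\nonumber\\
&=\frac{6\lambda}{\pi}\int_0^\infty\frac{dQ}{1+Q^3/Q_T^3}\,\big\langle\vv_\perp M^{-1}(\vP+\vQ)\,\vv_\perp\big\rangle-2\eta .\label{soft}
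\end{align}
Here $\vQ=v_F\vq/2\pi T$, $Q_T=v_Fq_T/2\pi T$, $\vv_\perp$ is the part of $\vv$ transverse to $\vQ$, and the brackets average over the direction of $\vQ$. The resulting change of $1/t$ is $u\,\Delta M\,u/2t^2$, with $u$ taken at the given $s$ and $\vP$.

We split $M^{-1}$ in (\ref{soft}) into $G$ and a part with at least one rung. The term $G$ represents the soft self-energies and the soft exchange between the two quarks. With $b=b_n+i\vv\vP$, its angular average is
\[ \frac12\int_{-1}^1\frac{(1-c^2)\,dc}{b+iQc}=\frac1Q\left[\Big(1+\frac{b^2}{Q^2}\Big)\arctan\frac Qb-\frac bQ\right],\]
which tends to $\pi/2Q$ at large $Q$. For $|b|\ll Q_T$ this part of (\ref{soft}) equals
\be 3\lambda\Big(\ln\frac{Q_T}{b}-\frac12\Big)-2\eta=-3\lambda\ln b+O(\delta),\label{log}\ee
because $\ln Q_T=\frac23\ln(\mu/T)+O(\ln\frac1g)$. The right-hand side changes the coefficients in (\ref{long}) only by $O(\delta)$. So the constant $\eta$ in (\ref{G}) is precisely the $O(g)$ effect of these graphs.

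The color structure of (\ref{log}) can be checked in (\ref{G}) and (\ref{K}). The soft gluon raises every $d_j(0)$ by $3\ln Q_T$. The two self-energies then add $4\eta$ to $M$, and the rung takes back $2\eta$. For colorless scatterers the corresponding cancellation is complete.

It remains to show that a soft gluon spanning one or more rungs gives no term of order $g$. Consider first $Q\gg1$ and $s=P=0$. The inner ladder acts on $\chi_n=\vv_\perp u_n/(b_n+i\vv\vQ)$. This function has azimuthal number $\pm1$ about $\vQ$, so the critical $s$ wave and the rung $2y\Pi_0$ do not occur. In the odd waves, $K$ is a relative $O(\lambda)$ correction, as above. Eliminating these waves adds the nonnegative operator $(\vv\vQ)M_{\rm odd}^{-1}(\vv\vQ)$ to the even part of $M$. The even ladder is therefore bounded by its value at $Q=0$.

In wave $\ell\geq2$, the rung is that of the $s$ wave with $\varepsilon$ raised by $\Lambda_0-\Lambda_\ell\gtrsim\ln\ell$, while the self-energy is not reduced. By (\ref{ric}), this ladder is at most of order $1/\ln\ell$. The function $\chi_n$ is concentrated in a belt of width $b_n/Q$ on the Fermi sphere, and its harmonic coefficients are of order $(t/x_nQ)\,e^{-\ell b_n/Q}$ for $b_n\lesssim Q$. Their sum over $n$ is of order $(t/Q)\ln(2Q/\ell)$ for $\ell\le Q$ and falls exponentially beyond. The contribution to $1/t$ is thus at most of order
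\be \lambda\int_2^{Q_T}\frac{dQ}{Q^2}\sum_{2\le\ell\le Q}\frac{\ln^2(2Q/\ell)}{\ln\ell}\sim\lambda\int_2^{Q_T}\frac{dQ}{Q\ln Q}=O(\delta).\label{span}\ee
Derivatives in $s$, $\vP$ or $\ln T$ insert further propagators. They leave this counting unchanged, since a pair with $Q\gtrsim1$ is far from the instability.

The region $Q\lesssim1$ has no large logarithm, but it contains the pole of the FQP. The gluon couples to this pole through a vertex proportional to $\vP_\perp$. The resulting correction to $B$ is of order $\lambda\int dQ/(\varepsilon+Q^2)\sim g^2/\sqrt\varepsilon$.

Three further effects are of higher order. First, (\ref{soft}) omits the recoil energy of order $q^2/k_F$. Recoil shifts the longitudinal integration variable in (\ref{log}) and displaces the belt in (\ref{span}), and changes neither result. Second, each soft gluon brings at most one large logarithm, so graphs with two of them are $O(g^2)$. Third, a gauge term $q_iq_j/q^4$ in the propagator can be reduced with the identity $i\vv\vQ=M(\vP+\vQ)-M(\vP)$. It gives
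\[ \Delta M\propto\lambda\int\frac{dQ}{Q^2}\,\big\langle M(\vP)M^{-1}(\vP+\vQ)M(\vP)-M(\vP)\big\rangle ,\]
which converges at large $Q$ and has relative size $g^2/\sqrt\varepsilon$. The $O(g)$ terms are therefore independent of the gauge parameter.

We absorb the constant $O(\delta)$ part of $A$ into $T_c$ and insert (\ref{A}), (\ref{A1}) and (\ref{B}) in (\ref{long}). The FQP becomes
\be L(\vp,\omega)=-\frac{Z}{\nu}\,\frac{1}{\varepsilon+\tau_0(-i\omega+\hat D\vp^2)},\qquad \tau_0=\frac{\psi'(\frac12+\eta)}{4\pi T},\label{FQP}\ee
with $\hat D=v_F^2B/2\pi TA_1$. Summing (\ref{B}) by partial fractions, we obtain our main result,
\be \boxed{\;\hat D=\frac{4\pi T\tau^2v_F^2}{3\,\psi'(\frac12+\eta)}\Big\{Y\psi'\big(\tfrac12+\eta\big)+\psi\big(\tfrac12+\eta\big)-\psi\big(\tfrac12+\eta+Y\big)\Big\}\;}\label{D}\ee
where
\[ Y=\frac{1}{4\pi T\tau(1+2\eta)},\qquad \eta=\frac{g\sqrt{v_F}}{6\sqrt2}.\]
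Equations (\ref{FQP}) and (\ref{D}) hold through first order in $\eta$. Their relative error is $O(g^2\ln\frac1g)+O(g^2/\sqrt\varepsilon)$. The $O(g)$ correction to $T_c$ itself is not needed, since $\varepsilon$ is measured from the actual instability.

Both mechanisms have counterparts in metals. The factor $Z$ is the velocity renormalization of strong coupling theory \cite{13}. The shift of the digamma functions is the pair breaking of Abrikosov and Gor'kov \cite{14}, which thermal bosons are also known to produce \cite{15}. What we have shown for QCD is that these two effects exhaust the order $g$, and that both are fixed by the single number $\eta$.

There are two checks. At $\eta=0$, Eq.~(\ref{D}) reduces to Eq.~(9) of Ref.~\cite{1}. The value of $\eta$ can be compared with (\ref{Tstar}). By (\ref{var}), the constant $\eta$ in (\ref{G}) lowers $\ln T_c$ by $\eta\psi'(\frac12)$, which is $\pi^2g/12\sqrt2$ for $v_F=1$. In the ordered phase at $T^*$, the Meissner effect removes the static gluons with $q$ below $q_T$, up to powers of $g$ \cite{7}. Hence $T^*$ should exceed $T_c$ by just this amount. This agrees with (\ref{Tstar}), which was derived from the free energy. It also follows that $\varepsilon\gtrsim g$ throughout the stable normal phase, so the error of (\ref{D}) there is at most $O(g^{3/2})$.

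The expansion applies at high density. At $\mu\simeq300$--$500$ MeV one has $g\gtrsim3$, and (\ref{D}) is not quantitative. There it indicates only that the gluon corrections are comparable to the contact interaction result.

The dirty and clean limits of (\ref{D}) are
\be \hat D\simeq\left\{\begin{array}{ll}
\dfrac{v_F^2\tau}{3}\,(1-2\eta), & T\tau\ll1,\\[4mm]
\dfrac{7\zeta(3)v_F^2}{6\pi^3T}\left[1-\Big(4+\dfrac{\pi^4}{14\zeta(3)}-\dfrac{28\zeta(3)}{\pi^2}\Big)\eta\right], & T\tau\gg1.
\end{array}\right.\label{lim}\ee
The clean limit quoted in Ref.~\cite{1} lacks the factor $7\zeta(3)/\pi^3$, and the coefficient $\pi/2T$ in the propagator there should read $\pi/8T$. For massless quarks without external scatterers, no phenomenological parameter remains. The diffusion coefficient, the pair lifetime $\tau_0/\varepsilon$ and the correlation length $\xi=(\tau_0\hat D/\varepsilon)^{1/2}$ are then given by
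\begin{gather}
\hat D\simeq\frac{7\zeta(3)}{6\pi^3T}\,(1-0.752\,g),\qquad \tau_0\simeq\frac{\pi}{8T}\,(1-0.402\,g),\nonumber\\
\xi^2\simeq\frac{7\zeta(3)}{48\pi^2T^2\varepsilon}\,(1-1.154\,g).
\end{gather}

\end{document}
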